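\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ICS}{I_{\mathrm{CS}}}
\newcommand{\IRT}{I_{\mathrm{RT}}}
\newcommand{\Uq}{U_q(\mathfrak{su}_2)}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\tikzset{halo/.style={preaction={draw=white,line width=3pt,-}}}
\newcommand{\vstr}[1]{\draw[halo,->] (#1,0) -- (#1,1.3);}
\newcommand{\backarc}[2]{\draw[blue] (#1+#2,0.6) arc (0:180:#2 and 0.2);}
\newcommand{\frontarc}[2]{\draw[blue,halo] (#1-#2,0.6) arc (180:360:#2 and 0.2);}
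\newcommand{\diagr}[1]{\begin{tikzpicture}[line width=0.7pt,baseline=0.55cm]#1\end{tikzpicture}}

\title{\bf Link invariants and the Askey--Wilson algebra:\\ a short proof with one extra strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Cramp\'e, Vinet and Zaimi showed that spin-$1/2$ loops around three strands of arbitrary spins obey the special Askey--Wilson relations, both in $SU(2)$ Chern--Simons theory and for the Reshetikhin--Turaev invariant of $\Uq$. A short proof of all four relations, the cubic one included, is given for both invariants. An auxiliary open strand turns each loop into a combination of a braid and its inverse. The relations are then obtained by applying one linear map to three elementary identities. No cabling, Kauffman bracket, state sum or prior knowledge of the Askey--Wilson algebra is needed.

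\section{Introduction}

This paper gives a simpler proof of the main results of \cite{CVZ}, which locate the Askey--Wilson (AW) algebra in the Chern--Simons (CS) theory and in the Reshetikhin--Turaev (RT) construction.

Both theories assign a Laurent polynomial to a framed link whose components carry spins. In the CS theory it is an expectation value of Wilson loops \cite{Gua,Wit}, and in the RT construction it is a trace of $R$-matrices \cite{RT,Tur}. The AW algebra originates in the theory of orthogonal polynomials \cite{Zh}. Its special version \cite{CFGPRV} has three $q$-commutation relations and one cubic relation. According to \cite[Theorems 4.1 and 5.1]{CVZ}, the two invariants respect these relations when the generators are drawn as spin-$1/2$ loops around subsets of three strands. (For the CS theory, the cubic relation is added there at the end of the proof.)

The earlier proofs follow two routes. The first goes through the Kauffman bracket. In \cite{CVZ}, the strands are cabled until all spins are $1/2$, and the CS invariant is compared with the bracket up to a phase that has to be tracked. One then needs the skein computation of Bullock and Przytycki \cite{BP}, in which the cubic relation comes from the sixteen states of a diagram with four crossings. Cooke and Lacabanne \cite{CL} carry such computations over to $\Uq$ by means of stated skein algebras. The second route, taken in \cite{CVZ} for the RT invariant, identifies the loops with the intermediate Casimir elements of $\Uq^{\otimes3}$ and quotes their relations, which rest on calculations in that algebra \cite{GZ,H}. An appendix of \cite{CVZ} rederives the $q$-commutation relations from partial traces of $R$-matrices. For both invariants, the cubic relation is imported in \cite{CVZ} from earlier work.

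Our strategy is to place a fourth, open, strand of spin $1/2$ beside the other three. If $m$ is the braid in which it travels once around a group of strands, then the loop around that group equals $qm+q^{-1}m^{-1}$. This takes a few lines to check in either theory, for all spins at once. After that, products of loops are computed with braid words, so no product diagram has to be resolved. Three identities, linear in four braids, yield all the relations through a substitution rule (Proposition \ref{prop:alg}).

Several ingredients are known. The formula for the loop is the quantum Cayley--Hamilton identity; see \cite{GZB}, and \cite[Proposition 6.3.4]{Fa} for a derivation from the bracket. At $q=1$, deducing the cubic relation from the Cayley--Hamilton identity goes back to Vogt and Fricke, see \cite{Go}. Our braids obey relations of the kind that define the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$, and modules over such algebras are built from monodromy in \cite{EGO} and from $R$-matrices in \cite{FS}. The AW relations inside the DAHA are due to Oblomkov, Koornwinder, Ito and Terwilliger \cite{Ob,Ko,IT,Ter}. The closest statements are \cite[Theorems 4.1 and 4.4]{Ter}; the proof of the second, which is the cubic relation, takes two sections after the construction of a basis. None of these results is assumed here. Our contribution is the short proof of Proposition \ref{prop:alg} and its use to treat the two link invariants together.

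Sections \ref{sec:braids} and \ref{sec:diag} fix the conventions and introduce the diagrams. Section \ref{sec:aux} derives the AW relations from the Cayley--Hamilton identity. That identity is established for the CS theory in Section \ref{sec:CS} and for the RT construction in Section \ref{sec:RT}, which gives Theorems \ref{thm:CS} and \ref{thm:RT}. Section \ref{sec:concl} concludes.

\section{Tangles and braid group}\label{sec:braids}

Links and tangles are oriented and framed, and are taken up to isotopy. Diagrams carry the vertical framing. A link is colored by giving each component a spin in $\{0,\frac12,1,\dots\}$. The invariants below are Laurent polynomials in $q^{1/2}$, so we work over the field $\mathbb{C}(q^{1/2})$. The final relations have Laurent polynomial coefficients, and therefore hold for every nonzero value of $q^{1/2}$.

We use upward strands in positions $1,2,3$, and an auxiliary strand of spin $1/2$ in position $0$, on their left. In the product $XY$, the tangle $X$ lies above $Y$. The braid $\sigma_i$ is the positive crossing in which the strand starting in position $i$ passes over the one starting in position $i+1$. One has
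\begin{equation}\label{eq:braid}
\sigma_{i+1}\sigma_i\sigma_{i+1}^{-1}=\sigma_i^{-1}\sigma_{i+1}\sigma_i,\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad\text{if }|i-j|>1.
\end{equation}
We write $\phi_i(X)=\sigma_iX\sigma_i^{-1}$ for $i=1,2$. The tangle $\cl(X)$ is obtained from $X$ by joining its leftmost top and bottom endpoints with an arc on the left.

Let $m_k$ be the braid in which strand $0$ travels once around the strands $1,\dots,k$:
\begin{equation}\label{eq:m}
m_1=\sigma_0^2,\qquad m_2=\sigma_0\sigma_1^2\sigma_0,\qquad m_3=\sigma_0\sigma_1\sigma_2^2\sigma_1\sigma_0 .
\end{equation}
A tangle on the strands $1,2,3$ is also regarded as a tangle on four strands, with strand $0$ vertical. It then commutes with $m_3$, since it slides through the turn made by strand $0$.

\section{Askey--Wilson diagrams}\label{sec:diag}

For $J\in\{1,2,3,12,23,123\}$, the tangle $\A_J$ consists of the three vertical strands and a horizontal spin-$1/2$ circle, with zero framing, linking positively the strands listed in $J$. In particular,
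\begin{equation}\label{eq:closure}
\A_1=\cl(m_1),\qquad \A_{12}=\cl(m_2),\qquad \A_{123}=\cl(m_3).
\end{equation}
A loop around the strands $1$ and $3$ can pass behind or in front of strand $2$. These two tangles are $\A_{13}=\phi_2^{-1}(\A_{12})$ and $\At_{13}=\phi_2(\A_{12})$, respectively. Thus
\[
\A_{12}=\ \diagr{\backarc{0.3}{0.55}\vstr{0}\vstr{0.6}\vstr{1.2}\frontarc{0.3}{0.55}}\ ,\qquad
\A_{23}=\ \diagr{\backarc{0.9}{0.55}\vstr{0}\vstr{0.6}\vstr{1.2}\frontarc{0.9}{0.55}}\ ,\qquad
\A_{13}=\ \diagr{\backarc{0.6}{0.9}\vstr{0}\vstr{1.2}\frontarc{0.6}{0.9}\vstr{0.6}}\ .
\]
Sliding the loops along the strands shows that $\A_1,\A_2,\A_3,\A_{123}$ commute with all these tangles. It also shows that $\phi_i$ permutes $\A_1,\A_2,\A_3$ by the transposition $(i,i+1)$, that it fixes $\A_{123}$ and $\A_{i,i+1}$, and that
\begin{equation}\label{eq:action}
\phi_1:\ \At_{13}\mapsto\A_{23}\mapsto\A_{13},\qquad
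\phi_2:\ \A_{13}\mapsto\A_{12}\mapsto\At_{13}.
\end{equation}
(For $\phi_1$, note that $\sigma_1\sigma_2$ carries the pair of strands $1,2$ to $2,3$, and that $\sigma_2\sigma_1$ carries $2,3$ to $1,2$.)

\begin{defi}\cite{CFGPRV}
Write $[X,Y]_q=qXY-q^{-1}YX$. The special Askey--Wilson algebra $\mathbf{saw}(3)$ has generators $C_{12},C_{23},C_{13}$, central generators $C_1,C_2,C_3,C_{123}$, and relations
\begin{align}
&[C_{12},C_{23}]_q+(q^2-q^{-2})C_{13}=(q-q^{-1})\,p_{13},\label{eq:AW1}\\
&[C_{23},C_{13}]_q+(q^2-q^{-2})C_{12}=(q-q^{-1})\,p_{12},\label{eq:AW2}\\
&[C_{13},C_{12}]_q+(q^2-q^{-2})C_{23}=(q-q^{-1})\,p_{23},\label{eq:AW3}\\
&qC_{12}C_{23}C_{13}+q^2C_{12}^2+q^{-2}C_{23}^2+q^2C_{13}^2
 -qp_{12}C_{12}-q^{-1}p_{23}C_{23}-qp_{13}C_{13}\nonumber\\
&\qquad=(q+q^{-1})^2-C_1^2-C_2^2-C_3^2-C_{123}^2-C_1C_2C_3C_{123},\label{eq:AW4}
\end{align}
where $p_{ij}=C_iC_j+C_kC_{123}$ for $\{i,j,k\}=\{1,2,3\}$.
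\end{defi}

Call a tangle on the strands $1,2,3$, or $0,1,2,3$, \emph{pure} if each strand ends in its starting position and every closed component has spin $1/2$.

\begin{defi}\label{def:null}
Let $I$ be an invariant of colored links. A linear combination $\sum_r z_rX_r$ of pure tangles is \emph{$I$-null} if $\sum_r z_rI(L_r)=0$ whenever the colored links $L_r$ agree outside a box and contain the $X_r$ inside it, with any spins on the strands $1,2,3$. An equation \emph{holds for $I$} if the difference of its two sides is $I$-null.
\end{defi}

We want to show that \eqref{eq:AW1}--\eqref{eq:AW4} hold for the CS and RT invariants under
\begin{equation}\label{eq:corres}
C_J\mapsto\A_J,\qquad J\in\{1,2,3,12,23,13,123\}.
\end{equation}

\section{Askey--Wilson relations from an auxiliary strand}\label{sec:aux}

This section contains the part of the proof which is common to the two invariants. Inverses are denoted by a bar, $\bar g=g^{-1}$.

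\subsection{Three product formulas}

\begin{prop}\label{prop:alg}
Let $a,b,c,d,t$ be invertible elements of an algebra over $\mathbb{C}(q^{1/2})$ such that
\begin{equation}\label{eq:word}
abct=acdt=q.
\end{equation}
Suppose that $\alpha=a+\bar a$, $\beta=b+\bar b=d+\bar d$ and $\gamma=c+\bar c$ are central, and that $x_g=gt+\bar t\,\bar g$ commutes with $t$ for $g=a,b,c,d$. Then, with $w=qt+q^{-1}\bar t$,
\begin{align}
x_cx_a&=\alpha\gamma+\beta w-qx_b-q^{-1}x_d,\label{eq:P1}\\
x_ax_c&=\alpha\gamma+\beta w-q^{-1}x_b-qx_d,\label{eq:P2}\\
x_dx_b&=q^2x_c^2+q^{-2}x_a^2-q(\alpha\beta+\gamma w)x_c-q^{-1}(\beta\gamma+\alpha w)x_a\nonumber\\
&\qquad+\alpha^2+\beta^2+\gamma^2+w^2+\alpha\beta\gamma w-(q+q^{-1})^2.\label{eq:P3}
\end{align}
\end{prop}

\begin{proof}
The linear map $P(h)=ht-\bar t\,h$ satisfies $P(uhv)=uP(h)v$ whenever $u$ and $v$ commute with $t$. For $g=a,b,c,d$,
\begin{equation}\label{eq:subst}
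P(1)=t-\bar t,\qquad P(g)=x_g-(g+\bar g)\,\bar t,\qquad P(\bar g)=(g+\bar g)\,t-x_g .
\end{equation}
We may therefore make the substitution \eqref{eq:subst} in any identity which is linear in $1$ and the elements $g,\bar g$, with coefficients commuting with $t$. We now write three such identities.

Conjugation by $t$ gives the second expression $x_g=tg+\bar g\,\bar t$. Since $q$ is a scalar, the words in \eqref{eq:word} can be rotated, whence
\[
cta=q\bar b,\qquad ab=q\,\bar t\,\bar c,\qquad \bar c\,\bar b=q^{-1}ta,\qquad ac=q\,\bar t\,\bar d .
\]
The first two identities are
\begin{align*}
x_c\,a&=cta+\bar t\,\bar c\,(\alpha-\bar a)=q\bar b+\alpha\,\bar t\,\bar c-q^{-1}\,\bar t\,d\,t,\\
x_a\,\bar c&=\bar a\,\bar t\,\bar c+ta\,(\gamma-c)=q^{-1}b+\gamma\,ta-q\bar d .
\end{align*}
Their images under $P$ are
\begin{align*}
x_c(x_a-\alpha\bar t)&=q(\beta t-x_b)+\alpha\bar t(\gamma t-x_c)-q^{-1}(x_d-\beta\bar t),\\
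x_a(\gamma t-x_c)&=q^{-1}(x_b-\beta\bar t)+\gamma t(x_a-\alpha\bar t)-q(\beta t-x_d),
\end{align*}
and these are \eqref{eq:P1} and \eqref{eq:P2}.

For the third identity, note that $x_d=q\,\bar c\,\bar a+q^{-1}ac$. So $x_d\,b$ is the sum of
\begin{align*}
q\,\bar c\,(\bar ab)&=q\,\bar c\,(\alpha\beta-\alpha\bar b-ab)
 =q\alpha\beta\,\bar c-\alpha\,ta-q^2\,\bar c\,\bar t\,\bar c,\\
q^{-1}a\,(cb)&=q^{-1}a\,(\beta c-\beta\gamma+\gamma b+\bar c\,\bar b)
 =\beta\,\bar t\,\bar d-q^{-1}\beta\gamma\,a+\gamma\,\bar t\,\bar c+q^{-2}ata .
\end{align*}
Insert $\bar c\,\bar t\,\bar c=x_c\bar c-t$ and $ata=x_aa-\bar t$, and apply $P$:
\begin{align*}
x_d(x_b-\beta\bar t)={}&\beta\bar t(\beta t-x_d)+(q^{-2}x_a-q^{-1}\beta\gamma-\alpha t)(x_a-\alpha\bar t)\\
&+(q^2x_c-q\alpha\beta-\gamma\bar t)(x_c-\gamma t)+(q^2t-q^{-2}\bar t)(t-\bar t).
\end{align*}
Within each product on the right, all the symbols commute, and the last product equals $w^2-(q+q^{-1})^2$. Multiplying out gives \eqref{eq:P3}.
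\end{proof}

\begin{rem}
The elements $t,a,b,c$ play the role of the generators $t_0,t_1,t_2,t_3$ of the universal DAHA of \cite{Ter}, with $q$ inverted. The map $P$ is not new. When $t+\bar t$ is central, it is, up to the factor $t-\bar t$, the usual projection onto the centralizer of $t$; compare the study of this centralizer in \cite{Ter}.
\end{rem}

\subsection{Application to the diagrams}

\begin{prop}\label{prop:crit}
Let $I$ be an invariant of colored links which is multiplied by $q+q^{-1}$ when a split spin-$1/2$ unknot with zero framing is added. Suppose that the Cayley--Hamilton identities
\begin{equation}\label{eq:CH}
\A_{1\dots k}=qm_k+q^{-1}m_k^{-1},\qquad k=1,2,3,
\end{equation}
hold for $I$. Then \eqref{eq:AW1}--\eqref{eq:AW4} hold for $I$ under \eqref{eq:corres}.
\end{prop}

\begin{proof}
In the algebra spanned by the pure tangles on the strands $0,1,2,3$, the $I$-null elements form a two-sided ideal stable under $\phi_1^{\pm1}$ and $\phi_2^{\pm1}$. Indeed, factors can be moved out of the box, and all spins are allowed in Definition \ref{def:null}. We work in the quotient. There $\A_1,\A_2,\A_3$ are central, because a loop around one strand slides along it. Set
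\[
a=qm_1,\qquad b=\phi_1(a),\qquad c=\phi_2(b),\qquad d=\phi_2(c),\qquad t=q^{-2}m_3^{-1}.
\]
Recall that $t$ commutes with every tangle on the strands $1,2,3$; in particular it is fixed by $\phi_1$ and $\phi_2$. By \eqref{eq:braid}, $b=q\sigma_0^{-1}\sigma_1^2\sigma_0$ and $c=q\sigma_0^{-1}\sigma_1^{-1}\sigma_2^2\sigma_1\sigma_0$. Hence $ab=q^2m_2$ and $abc=q^3m_3$, so that $abct=q$ and $ct=(qm_2)^{-1}$. Applying $\phi_2$, which fixes $a$, gives $acdt=q$.

The three identities \eqref{eq:CH} now read $\A_1=a+\bar a$, $\A_{12}=x_c$ and $\A_{123}=w$. Conjugating the first two and using \eqref{eq:action}, we get
\[
\A_2=b+\bar b=d+\bar d,\qquad \A_3=c+\bar c,\qquad \A_{13}=x_b,\qquad \A_{23}=x_a,\qquad \At_{13}=x_d .
\]
So all the hypotheses of Proposition \ref{prop:alg} are met.

Eliminating $x_d$ between \eqref{eq:P1} and \eqref{eq:P2} gives \eqref{eq:AW1}. The automorphism $\phi_1\phi_2$ permutes the $\A_J$ according to $1\to2\to3\to1$, so \eqref{eq:AW2} and \eqref{eq:AW3} follow. Multiplying \eqref{eq:P1} on the right by $qx_b$ gives
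\[
qx_cx_ax_b+q^2x_b^2-q(\alpha\gamma+\beta w)x_b+x_dx_b=0,
\]
which is \eqref{eq:AW4} by \eqref{eq:P3}.

In these four relations, strand $0$ is vertical and crosses nothing. Given links containing their terms on three strands, add a small split unknot beside strand $1$ and use it as strand $0$. This multiplies every value of $I$ by $q+q^{-1}\neq0$. The relations therefore hold on three strands as well.
\end{proof}

\section{Askey--Wilson algebra in the Chern--Simons theory}\label{sec:CS}

\subsection{Wilson loop expectation values}

Consider the CS theory on $\mathbb{R}^3$ with gauge group $SU(2)$ and coupling constant $\kappa$, and put $q=\exp(-i\pi/\kappa)$. Let $\ICS(L)$ be the normalized expectation value, in the vertical framing, of the product of the Wilson loops along the components of the colored link $L$. As in \cite{CVZ}, the field theory enters only through standard properties of these values \cite{Gua,Wit}. We need the following ones.
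\begin{enumerate}
\item $\ICS(L)$ is a Laurent polynomial in $q^{1/2}$. It depends only on the isotopy class of the framed colored link $L$, and not on the orientations of its components.
\item A curl of sign $\pm1$ on a spin-$1/2$ component contributes a factor $q^{\pm3/2}$.
\item A split spin-$1/2$ unknot with zero framing contributes a factor $q+q^{-1}$.
\item If $L_+,L_-,L_0$ differ only by a positive crossing, a negative crossing and the oriented smoothing of two spin-$1/2$ strands, then
\begin{equation}\label{eq:skein}
q^{1/2}\ICS(L_+)-q^{-1/2}\ICS(L_-)=(q-q^{-1})\ICS(L_0).
\end{equation}
\end{enumerate}

\subsection{Cayley--Hamilton identity from the skein relation}

\begin{thm}\label{thm:CS}
For arbitrary spins on the three strands, the relations \eqref{eq:AW1}--\eqref{eq:AW4} of $\mathbf{saw}(3)$ hold for $\ICS$ under the correspondence \eqref{eq:corres}.
\end{thm}

\begin{proof}
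By Proposition \ref{prop:crit} and property 3, it is enough to prove \eqref{eq:CH}. We use \eqref{eq:skein} once for each orientation of the loop, a familiar device (compare \cite{KM}).

Fix $k$, and write $m=m_k$ and $\A=\A_{1\dots k}$. Let $\A'$ be the tangle in which the loop encloses the strands $0,\dots,k$. Add a spin-$1/2$ strand on the left of strand $0$, and let $s$ be the positive crossing of these two strands. Then
\[
\cl(sms)=\A',\qquad \cl(sms^{-1})=\A,\qquad \cl(sm)=q^{3/2}m .
\]
The first equality is \eqref{eq:closure} with one more strand. In the second tangle the loop passes twice under strand $0$ and can be pulled away from it. The third tangle is $m$ with a positive curl. Changing all the crossings reverses the direction in which the loop encircles the strands, and changes the sign of the curl. By properties 1 and 2,
\[
\cl(s^{-1}m^{-1}s^{-1})=\A',\qquad \cl(s^{-1}m^{-1}s)=\A,\qquad \cl(s^{-1}m^{-1})=q^{-3/2}m^{-1}
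\]
also hold for $\ICS$. Relation \eqref{eq:skein} reads $q^{1/2}s-q^{-1/2}s^{-1}=q-q^{-1}$. Multiply it on the left by $q^{-1/2}sm$, or by $q^{1/2}s^{-1}m^{-1}$, and apply $\cl$:
\[
\A'-q^{-1}\A=(q-q^{-1})\,qm,\qquad q\A-\A'=(q-q^{-1})\,q^{-1}m^{-1}.
\]
The sum of these two equations, divided by $q-q^{-1}$, is \eqref{eq:CH}.
\end{proof}

\section{Askey--Wilson algebra in the Reshetikhin--Turaev construction}\label{sec:RT}

\subsection{Quantum algebra and link invariant}

Put $\lambda=q-q^{-1}$. The algebra $\Uq$ is generated by $E$, $F$ and $K^{\pm1}=q^{\pm H}$, with
\begin{equation}\label{eq:Uq}
KE=qEK,\qquad KF=q^{-1}FK,\qquad \lambda(EF-FE)=K^2-K^{-2}.
\end{equation}
Its coproduct is given by $\Delta(K)=K\otimes K$ and $\Delta(X)=X\otimes K^{-1}+K\otimes X$ for $X=E,F$. The universal $R$-matrix \cite{Dr} is
\[
\cR=\sum_{n\ge0}\frac{\lambda^n}{[n]_q!}\,q^{-n(n+1)/2}(F\otimes E)^n(K^n\otimes K^{-n})\,q^{2H\otimes H},
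\qquad [n]_q!=\prod_{r=1}^n\frac{q^r-q^{-r}}{\lambda},
\]
and it satisfies
\begin{equation}\label{eq:qt}
(\id\otimes\Delta)(\cR)=\cR_{13}\cR_{12},\qquad(\Delta\otimes\id)(\cR)=\cR_{13}\cR_{23}.
\end{equation}
Let $V_j$ be the representation of spin $j$. On $V_{1/2}$, the generators $E,F$ are the matrix units $e_{12},e_{21}$, and $H=\mathrm{diag}(\frac12,-\frac12)$. When the first factor acts on $V_{1/2}$, the elements $\cR_{21}$ and $\cR$ become, respectively,
\begin{equation}\label{eq:L}
L^+=\begin{pmatrix}K&q^{-1/2}\lambda F\\0&K^{-1}\end{pmatrix},\qquad
L^-=\begin{pmatrix}K&0\\q^{-1/2}\lambda E&K^{-1}\end{pmatrix}.
\end{equation}

The RT construction \cite{RT,Tur} assigns a linear map $\Phi(X)$ to each colored tangle $X$. This map depends only on the isotopy class of $X$. Stacking corresponds to composition, and juxtaposition to the tensor product. The crossing $\sigma_i$ acts as $\cR_{i,i+1}$ followed by the exchange of the two factors, and
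\begin{equation}\label{eq:ptr}
\Phi(\cl X)=\Tr_1\big(\Phi(X)(K^2\otimes\id)\big),
\end{equation}
where $\Tr_1$ is the trace over the leftmost factor. The link invariant is $\IRT(L)=\Phi(L)$. For the closure of a braid $\sigma$ on $n$ strands it equals $\Tr\big(\Phi(\sigma)(K^2)^{\otimes n}\big)$, which is the definition used in \cite{CVZ}.

\subsection{Cayley--Hamilton identity from the $R$-matrix}

\begin{thm}\label{thm:RT}
For arbitrary spins on the three strands, the relations \eqref{eq:AW1}--\eqref{eq:AW4} of $\mathbf{saw}(3)$ hold for $\IRT$ under the correspondence \eqref{eq:corres}.
\end{thm}

\begin{proof}
By \eqref{eq:ptr}, a split spin-$1/2$ unknot contributes $q+q^{-1}$. The invariant of a link containing a tangle $X$ depends linearly on $\Phi(X)$. By Proposition \ref{prop:crit}, it is thus enough to check \eqref{eq:CH} after applying $\Phi$.

Let $\Uq$ act on $W=V_{j_1}\otimes\dots\otimes V_{j_k}$ through the coproduct. By \eqref{eq:qt}, the braid $m_k$ acts on $V_{1/2}\otimes W$ as $\cR_{21}\cR$, that is, as $N=L^+L^-$. From the triangular matrices \eqref{eq:L},
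\begin{align*}
qN&=\begin{pmatrix}qK^2+\lambda^2FE&q^{1/2}\lambda FK^{-1}\\ q^{1/2}\lambda K^{-1}E&qK^{-2}\end{pmatrix},\\[2pt]
q^{-1}N^{-1}&=\begin{pmatrix}q^{-1}K^{-2}&-q^{1/2}\lambda FK^{-1}\\ -q^{1/2}\lambda K^{-1}E&q^{-1}K^2+\lambda^2EF\end{pmatrix}.
\end{align*}
By \eqref{eq:Uq}, their sum is the identity matrix times $Q=\lambda^2FE+qK^2+q^{-1}K^{-2}$. By \eqref{eq:closure} and \eqref{eq:ptr}, the tangle $\A_{1\dots k}$ acts on $W$ as $qN_{11}+q^{-1}N_{22}$, which is also $Q$.
\end{proof}

\begin{rem}
The element $Q$ is the Casimir element of $\Uq$, so the $\Phi(\A_J)$ are the intermediate Casimir operators on $V_{j_1}\otimes V_{j_2}\otimes V_{j_3}$. The proof of Proposition \ref{prop:crit} applies equally to the ideal of elements killed by $\Phi$ for all spins. The AW relations of these operators \cite{GZ,H} are therefore a consequence of our argument.
\end{rem}

\section{Conclusion}\label{sec:concl}

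We have derived the four special Askey--Wilson relations from the single identity \eqref{eq:CH}, which expresses a closed spin-$1/2$ loop through the monodromy of an open spin-$1/2$ strand. In the CS theory this identity is the sum of two skein relations, and in the RT construction it is the sum of two $2\times2$ matrices. The rest of the proof is the same for both invariants and does not involve the spins.

Both proofs of \eqref{eq:CH} work for any number of enclosed strands. It would be interesting to see whether the substitution \eqref{eq:subst} also gives short derivations of the higher rank relations found in \cite{CL}.

\end{document}
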